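\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cW}{{\mathcal W}}
\DeclareMathOperator{\h}{ht}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}
\title{Hook formulae from congruences on the Bruhat graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mihalcea, Naruse and Su extended Nakada's colored hook formula to an identity
for weighted paths in a Bruhat interval $[v,w]$, which holds exactly when the
Schubert variety $Y(v)$ is smooth at $w$. Their proof rests on characteristic
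classes of singular varieties and on Kumar's smoothness criterion. We give a
short proof of the full theorem which uses neither, and no cohomology. One
commutation relation shows that the normalized path sums satisfy congruences
along the edges of the Bruhat graph. At smooth points the normalized products
satisfy the same congruences, and a degree count forces equality. The converse
is read off from a Hilbert series.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This note gives an elementary proof of the generalized colored hook formula of
Mihalcea, Naruse and Su \cite[Theorem 1.1]{MNS:hook}. We begin with the
statement.

Let $G$ be a complex semisimple group, which we may take simply connected, with
opposite Borel subgroups $B,B^-$, torus $T=B\cap B^-$, positive roots $R^+$ and
Weyl group $W$. Fix a parabolic subgroup $P\supseteq B$. Write $W^P$ for the
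minimal length representatives of $W/W_P$, which index the $T$-fixed points of
$G/P$, and $X^*(T)_P$ for the integral weights fixed by $W_P$. For $v\le w$ in
$W^P$, let $[v,w]^P$ be the Bruhat interval in $W^P$, and put
\[
Y(v):=\overline{B^-vP/P},\qquad
S(w/v):=\{\beta\in R^+\mid v\le s_\beta w<w\}.
\]
The {\bf Bruhat graph} on $W^P$ has an edge $x\to y$ when $x<y$ and
$yW_P=xs_\gamma W_P$ for some $\gamma\in R^+$. For $\lambda\in X^*(T)_P$, the
multiplicity of this edge is
$m_\lambda(x,y):=\langle\lambda,\gamma^\vee\rangle$. A function
$\Lambda:[v,w]^P\to X^*(T)_P$, $x\mapsto\lambda_x$, is {\bf admissible} if
\[
\cW_\Lambda(x):=x(\lambda_x)-w(\lambda_x)\neq0\quad\text{for all }x\ne w.
\]
In that case one sets $m_\Lambda(x,y):=m_{\lambda_x}(x,y)$.

\begin{theorem}[Mihalcea--Naruse--Su]\label{thm:main}
For every $v\le w$ in $W^P$ and every admissible function $\Lambda$ on
$[v,w]^P$, the variety $Y(v)$ is smooth at $w$ if and only if
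\begin{equation}\label{E:main}
\sum_{r\ge0}\ \ \sum_{v\le x_r\to\cdots\to x_0=w}\ \
\prod_{i=1}^r\frac{m_\Lambda(x_i,x_{i-1})}{\cW_\Lambda(x_i)}
\;=\;\prod_{\beta\in S(w/v)}\Bigl(1+\frac1\beta\Bigr).
\end{equation}
\end{theorem}

Nakada's formula \cite{Nakada}, in finite type, is the case where $v=id$,
$\Lambda$ is a constant dominant weight, and $w$ is minuscule for that weight.

The proof in \cite{MNS:hook} expresses the left side of \eqref{E:main} through
localizations of Segre--MacPherson classes. It draws on the equivariant
MacPherson transformation, a Chevalley formula obtained from stable envelopes,
the Verdier--Riemann--Roch theorem, Sch\"urmann's transversality formula,
equivariant multiplicities, and Kumar's criterion \cite{Kumar}. The same authors
later gave an algebraic proof, through structure constants in the dual of the
twisted group ring \cite{MNS:cox}. That proof works for all Coxeter groups, but
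it treats only $v=id$ and constant $\Lambda$, where smoothness plays no role.

Our proof needs only the Bruhat decomposition and basic facts on graded rings.
It has three steps.
\begin{enumerate}
\item The path sums are the coordinates of an eigenvector $\phi_w$ of a
triangular matrix. One commutation relation gives a degree bound for $\phi_w$
and the congruences $\phi_w\equiv\phi_{s_\beta w}\pmod\beta$. This already
settles the case $v=id$.
\item If $Y(v)$ is smooth at $w$, then its normal weights at the two ends of a
$T$-stable curve through $w$ agree modulo the weight of the curve. By induction,
the error in \eqref{E:main}, cleared of denominators, is divisible by $\ell(w)$
distinct positive roots. Its degree is less than $\ell(w)$, so it is zero.
\item Conversely, the longest paths in \eqref{E:main} compute the degree of a
slice of $Y(v)$ at $w$. The identity says that a finite projection of this slice
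to an affine space is birational, hence an isomorphism.
\end{enumerate}

The main simplification is step (2). It compares the two sides of
\eqref{E:main} directly on the smooth locus, so no characteristic class of
$Y(v)$ has to be constructed. Several ingredients come from earlier work. For
$P=B$, the vectors $\phi_w$ are normalized Yang--Baxter elements \cite{LLT}, and
the recursion \eqref{E:rec} appears in \cite[\S4]{MNS:cox}; see also
\cite{MNS:left}. Lemma~\ref{lem:commute} is a form of the intertwining relation
of the graded Hecke algebra \cite{Lusztig}. The passage from an eigenvalue
equation to paths is the Molev--Sagan recursion \cite{MS}, as in
\cite{MNS:hook}. The congruences are of the kind studied in \cite{GKM}, and
playing divisibility against degree is how one proves the uniqueness of stable
envelopes and the interpolation characterization of Chern--Schwartz--MacPherson
classes \cite{MO,RV}. Step (3) adapts Brion's approach to Kumar's criterion
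\cite{Brion:chow,Brion:rat}, and the use of $T$-stable curves goes back to
Carrell and Peterson \cite{Carrell}. No result of these papers is assumed below.

\section{Preliminaries}
This section fixes notation and lists the textbook facts that we use.

\subsection{Bruhat order}
We refer to \cite[Ch.~2]{BB}. Identify $W^P$ with $W/W_P$, so that from now on
$s_\beta x$ means the minimal representative of $s_\beta xW_P$. This does not
change the sets $S(w/v)$. Fix a dominant integral weight $\pi$ with stabilizer
$W_P$. For $\beta\in R^+$ we have $s_\beta x<x$, $s_\beta x=x$ or $s_\beta x>x$
according as $\langle x(\pi),\beta^\vee\rangle$ is negative, zero or positive.
The set
\[
S(x):=S(x/id)=\{\beta\in R^+\mid\langle x(\pi),\beta^\vee\rangle<0\}
\]
has $\ell(x)$ elements. A simple reflection $s=s_\alpha$ maps
$S(x)\setminus\{\alpha\}$ bijectively onto $S(sx)\setminus\{\alpha\}$.

The substitution $\beta=x(\gamma)$ identifies the edges $x\to y$ ending at $y$
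with the roots $\beta\in S(y)$. Then $x=s_\beta y$, and
\begin{equation}\label{E:edge}
m_\lambda(x,y)=-\langle y(\lambda),\beta^\vee\rangle,\qquad
x(\lambda)-y(\lambda)=m_\lambda(x,y)\,\beta .
\end{equation}
The covering relations of $W^P$ are the edges which raise the length by one.
Let $\h$ be the linear form with value $1$ on each simple root. Since
$m_\pi(x,y)>0$, we have $\h(x(\pi)-w(\pi))>0$ for $x<w$. In particular
$\Lambda\equiv\pi$ is admissible.

\subsection{Schubert cells}\label{ss:cells}
We refer to \cite[\S14]{Borel}. The root subgroups, taken in a fixed order,
identify the cell $BwP/P$ with $\C^{S(w)}$. The origin is $w$, and $T$ scales
the coordinate $z_\beta$ by the character $\beta$. By a calculation in
$\mathrm{SL}_2$, the closure $C_\beta$ of the $\beta$-axis is a projective line
through $w$ and $s_\beta w$, with
\begin{equation}\label{E:curve}
C_\beta\setminus\{w\}\subset B^-s_\beta wP/P .
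\end{equation}

Let $U^-$ be the unipotent radical of $B^-$. The unipotent group whose roots are
all the $\beta$ with $\langle w(\pi),\beta^\vee\rangle<0$ acts simply
transitively on the open set $\Omega_w:=wU^-P/P$. It is the product of its root
subgroups in any order. Putting the negative roots first gives a $T$-equivariant
isomorphism $\Omega_w\simeq U_w\times\C^{S(w)}$, where $U_w$ is a subgroup of
$U^-\cap wU^-w^{-1}$. As $Y(v)$ is $U_w$-stable, this restricts to
\begin{equation}\label{E:slice}
Y(v)\cap\Omega_w\simeq U_w\times Z^v_w,\qquad
Z^v_w:=Y(v)\cap BwP/P\subset\C^{S(w)};
\end{equation}
cf.~\cite[Lemma A.4]{KL}. The {\bf slice} $Z^v_w$ is empty unless $v\le w$. For
$v\le w$ it is closed, $T$-stable and irreducible of dimension
$\ell(w)-\ell(v)$, and it is smooth at the origin exactly when $Y(v)$ is smooth
at $w$. By \eqref{E:curve}, it contains the $\beta$-axis if $\beta\in S(w/v)$,
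and it meets the other axes only at the origin.

\subsection{Degrees of graded rings}
Let $Z$ be an irreducible affine variety of dimension $d$, with
$\C[Z]=\bigoplus_{n\ge0}\C[Z]_n$ graded and $\C[Z]_0=\C$. Its {\bf degree} is
the positive number
\[
\delta(Z):=\lim_{q\to1^-}(1-q)^d\sum_{n\ge0}q^n\dim\C[Z]_n .
\]
Additivity of Hilbert series gives the following two rules; see
\cite[\S2.4]{Benson}.
\begin{itemize}
\item[(D1)] If $g\in\C[Z]$ is nonzero and homogeneous of degree $k>0$, with
divisor $\sum m_iZ_i$, then $k\,\delta(Z)=\sum m_i\,\delta(Z_i)$.
\item[(D2)] If $\C[Z]$ is finite over a polynomial subring $A$ on homogeneous
variables of degrees $k_1,\dots,k_d$, then
$\delta(Z)=[\C(Z):\Frac A]/(k_1\cdots k_d)$.
\end{itemize}
We grade the slices $Z^v_w$ by $\deg z_\beta=\h(\beta)$.

\section{Eigenvectors and paths in the Bruhat graph}
In this section we obtain the degree bound and the congruences for the path
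sums. No geometry is involved.

Let $K$ be the field of rational functions over $\Q$ in the simple roots, and
let $\cO\subset K$ be the ring of those which are regular at the origin. Both
carry an action of $W$. Let $M$ be the $K$-vector space with basis $[x]$,
$x\in W^P$, and write $\phi(x)$ for the coordinates of $\phi\in M$. Congruences
are taken in $\cO$, coordinate by coordinate.

For $\lambda\in X^*(T)_P$, define a $K$-linear operator on $M$ by
\[
D_\lambda[y]:=y(\lambda)[y]-\sum_{x\to y}m_\lambda(x,y)[x].
\]
For a simple reflection $s=s_\alpha$, define an additive operator on $M$ by
\[
\tau_s(f[y]):=s(f)\,\frac{[y]+\alpha[sy]}{1+\alpha}\qquad(f\in K).
\]

\begin{lemma}\label{lem:commute}
The operators $D_\lambda$ and $\tau_s$ commute.
\end{lemma}
\begin{proof}
Both composites are $s$-semilinear, so it suffices to compare them on $[y]$. By
\eqref{E:edge},
\[
D_\lambda[y]=y(\lambda)[y]+E_y,\quad\text{where}\quad
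E_y:=\sum_{\beta\in S(y)}\langle y(\lambda),\beta^\vee\rangle[s_\beta y].
\]
Let $sE_y$ be the result of replacing each $[x]$ by $[sx]$ in $E_y$, and put
$k=\langle y(\lambda),\alpha^\vee\rangle$. The bijection $\beta\mapsto s(\beta)$
matches the terms of $sE_y$ and $E_{sy}$ with $\beta\ne\alpha$. The root
$\alpha$ contributes $-k[y]$ to $E_{sy}$ if $sy>y$, and it contributes $k[y]$ to
$sE_y$ if $sy<y$. If $sy=y$ it contributes to neither, and $k=0$. In all cases
$E_{sy}-sE_y=-k[y]$. Now
\begin{align*}
(1+\alpha)D_\lambda\tau_s[y]
&=y(\lambda)[y]+\alpha\,sy(\lambda)[sy]+E_y+\alpha E_{sy},\\
(1+\alpha)\tau_sD_\lambda[y]
&=sy(\lambda)[y]+\alpha\,sy(\lambda)[sy]+E_y+\alpha\,sE_y,
\end{align*}
and the difference is $k\alpha[y]-k\alpha[y]=0$.
\end{proof}

Put $e_w:=\prod_{\beta\in S(w)}\beta$ and $c_w:=\prod_{\beta\in S(w)}(1+\beta)$.

\begin{prop}\label{prop:phi}
There are vectors $\phi_w\in M$, for $w\in W^P$, whose coordinates lie in $\cO$
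and sum to $1$, such that:
\begin{itemize}
\item[(a)] $D_\lambda\phi_w=w(\lambda)\phi_w$ for every $\lambda\in X^*(T)_P$;
\item[(b)] $c_w\phi_w=e_w[w]+\sum_{u<w}a_u[u]$, where the $a_u$ are polynomials
of degree less than $\ell(w)$;
\item[(c)] $\phi_{s_\beta w}\equiv\phi_w\pmod\beta$ for every root $\beta$.
\end{itemize}
\end{prop}
\begin{proof}
The operator $D_\pi$ is triangular with distinct diagonal entries $x(\pi)$.
Hence for each $w$ at most one vector $\phi_w$ with coordinate sum $1$ satisfies
(a). For $w=id$ the vector $[id]$ does. If $\phi_w$ exists, then $\tau_s\phi_w$
has coordinate sum $1$, and
$D_\lambda\tau_s\phi_w=sw(\lambda)\,\tau_s\phi_w$ by Lemma~\ref{lem:commute}.
So every $\phi_w$ exists, its coordinates lie in $\cO$, and
\begin{equation}\label{E:rec}
\phi_{sw}=\tau_s\phi_w\quad\text{for all $w\in W^P$ and all simple reflections
$s=s_\alpha$.}
\end{equation}

Part (b) is clear for $w=id$. Assume it for $w$, and let $sw>w$. Then
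$c_{sw}=(1+\alpha)s(c_w)$ and $e_{sw}=\alpha\,s(e_w)$, so \eqref{E:rec} gives
\[
c_{sw}\phi_{sw}=e_{sw}[sw]+s(e_w)[w]+\sum_{u<w}s(a_u)\bigl([u]+\alpha[su]\bigr).
\]
Since $u<w<sw$ implies $su<sw$, this is (b) for $sw$.

Part (c) holds for a simple root $\alpha$ by \eqref{E:rec}, because
$\tau_{s_\alpha}$ is the identity modulo $\alpha$. If it holds for $\beta$ and
all $w$, then applying $\tau_s$ gives
$\phi_{s_{s(\beta)}sw}\equiv\phi_{sw}\pmod{s(\beta)}$, so it holds for
$s(\beta)$. Every root is conjugate to a simple root, and (c) follows.
\end{proof}

\begin{corol}\label{cor:paths}
Put $\sigma_v(w):=\sum_{u\ge v}\phi_w(u)$. For $v\le w$ and any admissible
$\Lambda$, the left side of \eqref{E:main} equals $c_w\sigma_v(w)/e_w$. In
particular, it does not depend on $\Lambda$.
\end{corol}
\begin{proof}
For $v\le u<w$, the coefficient of $[u]$ in Proposition~\ref{prop:phi}(a), with
$\lambda=\lambda_u$, gives
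\[
\phi_w(u)=\sum_{u\to y\le w}\frac{m_\Lambda(u,y)}{\cW_\Lambda(u)}\,\phi_w(y).
\]
By iteration, $\phi_w(u)/\phi_w(w)$ is the contribution to \eqref{E:main} of the
paths starting at $u$. Sum over $u\in[v,w]^P$ and use $\phi_w(w)=e_w/c_w$.
\end{proof}

Since $\sigma_{id}(w)=1$, this proves \eqref{E:main} for $v=id$.

\section{Slices of Schubert varieties}
We need two lemmas on the slice $Z:=Z^v_w$, where $v\le w$. Let
$d:=\ell(w)-\ell(v)$ be its dimension, and put
$N(w/v):=S(w)\setminus S(w/v)$.

\begin{lemma}\label{lem:finite}
(a) The coordinate projection $Z\to\C^{S(w/v)}$ is finite.

(b) If $Y(v)$ is smooth at $w$, then the weights of its normal space in $G/P$ at
$w$ are the roots in $N(w/v)$, each with multiplicity one.
\end{lemma}
\begin{proof}
(a) Let $0\ne z\in Z$ and $J=\{\gamma\mid z_\gamma\ne0\}$. The points
$\gamma/\h(\gamma)$, $\gamma\in J$, are distinct and lie in the hyperplane
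$\h=1$. Choose $\beta\in J$ giving a vertex of their convex hull. Then some
cocharacter $\eta$ of $T$ vanishes on $\beta$ and is positive on
$J\setminus\{\beta\}$. The limit $\lim_{t\to0}\eta(t)z\in Z$ is a nonzero point
of the $\beta$-axis, so $\beta\in S(w/v)$. Thus only the origin of $Z$ projects
to $0$, and the graded Nakayama lemma gives finiteness.

(b) The tangent space $T_0Z$ has dimension $d$, and it contains the axes indexed
by $S(w/v)$. By (a) there are at least $d$ of them, so $T_0Z=\C^{S(w/v)}$. By
\eqref{E:slice}, the normal space is $\C^{S(w)}/T_0Z$.
\end{proof}

\begin{lemma}\label{lem:degree}
The degree of the slice is
\[
\delta(Z^v_w)=\sum_{v=x_d\to\cdots\to x_0=w}\ \
\prod_{i=1}^d\frac{m_\pi(x_i,x_{i-1})}{\h(x_i(\pi)-w(\pi))}.
\]
\end{lemma}
\begin{proof}
Both sides are $1$ if $v=w$, so let $v<w$. Embed $G/P$ in the projective space
of the irreducible module of highest weight $\pi$. The fixed point $x$ is the
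line of weight $x(\pi)$. Let $p_x$ be a nonzero linear form vanishing on all the
other weight spaces. Since $U^-$ lowers weights, $p_v$ is $U^-$-invariant on the
cone over $Y(v)$. It vanishes at every fixed point except $v$, so its zero set
in $Y(v)$ is the union of the $Y(y)$ with $y$ covering $v$. Similarly, $p_w$ is
invariant under $wU^-w^{-1}$ and has no zero on $\Omega_w$. Hence $g:=p_v/p_w$
is a nonzero regular function on $U_w\times Z^v_w$ which does not depend on the
first factor, and $T$ scales it by the character $v(\pi)-w(\pi)$.

Apply this first with $w$ replaced by a cover $y=s_\beta v$ of $v$. The slice
$Z^v_y$ is the $\beta$-axis, and \eqref{E:edge} forces $p_v/p_y$ to be a
constant multiple of $z_\beta^{m_\pi(v,y)}$. So $p_v$ vanishes to order
$m_\pi(v,y)$ along $Y(y)$, which is Chevalley's classical formula
\cite{Chevalley}. For general $w$, the divisor of $g$ on $Z^v_w$ is therefore
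$\sum_y m_\pi(v,y)Z^y_w$, summed over the covers $y\le w$ of $v$. By (D1),
\[
\h(v(\pi)-w(\pi))\,\delta(Z^v_w)=\sum_y m_\pi(v,y)\,\delta(Z^y_w),
\]
and the lemma follows by induction on $d$.
\end{proof}

\section{The generalized colored hook formula}
We now prove the two implications of Theorem~\ref{thm:main}.

\subsection{Smoothness implies the formula}
Fix $v$. By Corollary~\ref{cor:paths}, the identity \eqref{E:main} is equivalent
to
\begin{equation}\label{E:normal}
\sigma_v(w)=\nu_v(w),\qquad\text{where}\quad
\nu_v(w):=\prod_{\gamma\in N(w/v)}\frac{\gamma}{1+\gamma}.
\end{equation}
We prove \eqref{E:normal} for the smooth points $w\ge v$ of $Y(v)$, by induction
on $\ell(w)$. Let $\beta\in S(w)$ and $x=s_\beta w$. We claim that
\begin{equation}\label{E:cong}
\sigma_v(w)\equiv\nu_v(w)\pmod\beta .
\end{equation}
By Proposition~\ref{prop:phi}(c) we have $\sigma_v(w)\equiv\sigma_v(x)$, and
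there are two cases.

If $x\not\ge v$, then $\sigma_v(x)=0$ by Proposition~\ref{prop:phi}(b). Also
$\beta\in N(w/v)$, so $\nu_v(w)\equiv0$.

If $x\ge v$, then $C_\beta\subset Y(v)$. The singular locus of $Y(v)$ is closed
and $B^-$-stable. If it met $C_\beta\setminus\{w\}$, then by \eqref{E:curve} it
would contain $Y(x)$, and hence $w$. So $Y(v)$ is smooth along $C_\beta$, and
$\sigma_v(x)=\nu_v(x)$ by induction. The subtorus $(\ker\beta)^\circ$ fixes the
connected curve $C_\beta$ pointwise, so it acts with the same weights on all
fibres of the normal bundle of $Y(v)$ over $C_\beta$. By
Lemma~\ref{lem:finite}(b), the multisets $N(x/v)$ and $N(w/v)$ then agree modulo
$\beta$. Thus $\nu_v(x)\equiv\nu_v(w)$, and \eqref{E:cong} is proved.

By \eqref{E:cong}, the polynomial
\[
c_w\sigma_v(w)-c_w\nu_v(w)
=c_w\sigma_v(w)-\prod_{\gamma\in N(w/v)}\gamma\prod_{\gamma\in S(w/v)}(1+\gamma)
\]
is divisible by the $\ell(w)$ pairwise non-proportional linear forms
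$\beta\in S(w)$. By Proposition~\ref{prop:phi}(b), each of its two terms is
$e_w$ plus a polynomial of degree less than $\ell(w)$. So the difference has
degree less than $\ell(w)$, and it must vanish. \qed

\subsection{The formula implies smoothness}
Assume \eqref{E:main}, and let $d=\ell(w)-\ell(v)$. By
Corollary~\ref{cor:paths} we may take $\Lambda\equiv\pi$. Substitute $1/t$ for
every simple root. A path with $r$ edges then contributes a multiple of $t^r$,
where $r\le d$, and a path with $d$ edges must start at $v$. By
Lemma~\ref{lem:degree}, the left side becomes a polynomial of degree $d$ with
leading coefficient $\delta(Z^v_w)$. The right side becomes
$\prod_{\beta\in S(w/v)}(1+t/\h(\beta))$. Therefore
\[
|S(w/v)|=d\qquad\text{and}\qquad
\delta(Z^v_w)=\prod_{\beta\in S(w/v)}\frac1{\h(\beta)}.
\]
By the first equality, the finite map $Z^v_w\to\C^{S(w/v)}$ of
Lemma~\ref{lem:finite}(a) is surjective. By the second equality and (D2), it is
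birational. Since a polynomial ring is integrally closed, the map is an
isomorphism. Hence $Z^v_w$ is smooth, and $Y(v)$ is smooth at $w$ by
\eqref{E:slice}. \qed

\section{Examples}
We illustrate each half of the proof on a flag manifold considered in
\cite{MNS:hook}.

\begin{example}
Let $G=\mathrm{SL}_3(\C)$, $P=B$, $w=s_1s_2s_1$ and $\theta=\alpha_1+\alpha_2$.
Three applications of \eqref{E:rec} give
\[
c_w\phi_w=(1+\alpha_1\alpha_2)[id]+\theta[s_1]+\theta[s_2]
+\alpha_1\theta[s_1s_2]+\alpha_2\theta[s_2s_1]+\alpha_1\alpha_2\theta[w].
\]
Take $v=s_1$. The divisor $Y(v)$ is smooth, with normal weight $\theta$ at $w$.
The edges labelled $\alpha_1$ and $\alpha_2$ come from $s_2s_1$ and $s_1s_2$,
where the normal weights are $\theta$ and $\alpha_1$. These agree with $\theta$
modulo $\alpha_1$ and $\alpha_2$, respectively. The edge labelled $\theta$ comes
from $id\not\ge v$. The three congruences \eqref{E:cong} force
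$c_w\sigma_v(w)=\theta(1+\alpha_1)(1+\alpha_2)$, which is indeed the sum of the
coefficients of $[s_1]$, $[s_1s_2]$, $[s_2s_1]$ and $[w]$.
\end{example}

\begin{example}
In type $B_3$, with $\alpha_3$ short, let $\pi$ be the second fundamental
weight, $v=s_2$ and $w=s_2s_3s_2$. Then
$S(w/v)=\{\alpha_2,\alpha_2+2\alpha_3\}$, and the left side of \eqref{E:main} is
\[
1+\frac1{\alpha_2}+\frac1{\alpha_2+2\alpha_3}
+\frac2{\alpha_2(\alpha_2+2\alpha_3)}.
\]
So $\delta(Z^v_w)=2/3$. By (D2), the numerator $2$ which makes the product
formula fail is the degree of the projection $Z^v_w\to\C^{S(w/v)}$.
\end{example}

\end{document}
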